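\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Cm}{\mathsf{Cm}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Ah}{\widehat{\mathbf{A}}}
\newcommand{\fo}{\rightsquigarrow}
\newcommand{\fos}{\rightsquigarrow^{*}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\seg}[2]{[\![#1,#2]\!]}

\begin{document}

\title{The structure of finite strongly Fregean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebra is strongly Fregean if it generates a congruence modular variety and all its quotients are $1$-regular and congruence orderable. We classify the finite strongly Fregean algebras, up to their congruences and commutator, with no permutability assumption. They correspond exactly to the families of hereditary subsets of a finite frame that satisfy an acyclicity condition, which can be tested in polynomial time. Each such family is defined by an acyclic system of Horn clauses and carries an algebra that generates a Fregean variety. We determine the least degree of permutability of such a variety, and show that the subtractive case is described by simplicial complexes. It follows that Fregean varieties need not be subtractive and that their degrees of permutability are unbounded.
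\end{abstract}

\maketitle

\section{Introduction}

Fregean varieties were introduced by Pigozzi \cite{Pig91} as an algebraic form of Frege's principle that a sentence stands for its truth value, see also \cite{CzePig04,ISW09}. An algebra $\A$ with a constant term $1$ is \textsl{$1$-regular} if its congruences are determined by their $1$-classes, \textsl{congruence orderable} if the map $a\mapsto\Theta_{\A}(1,a)$ is injective, and \textsl{Fregean} if it has both properties. A class is Fregean if its members are. The standard examples are Heyting algebras, Brouwerian semilattices, equivalential algebras and Hilbert algebras. The first three varieties are congruence permutable, and under this assumption Idziak, S\l omczy\'{n}ska and Wro\'{n}ski \cite{ISW09} described the finite algebras completely. Such an algebra is an expansion of an equivalential algebra, and it can be recovered, up to polynomial equivalence, from its congruence lattice and commutator, or from a generalized Kripke frame. Much less is known without permutability. Aglian\`{o} \cite{Agl01} proved that a subtractive Fregean variety with equationally definable principal congruences (EDPC) consists of Hilbert algebras with compatible operations. Finite Hilbert algebras are represented in \cite{CelCab05}, and the free ones are constructed from antichains in \cite{KowSlo26}.

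A tool for the general case was provided by S\l omczy\'{n}ska \cite{Slo21}, building on \cite{IdzSlo01}. She calls $\A$ \textsl{strongly Fregean} if $\mathrm{H}(\A)$ is Fregean and $\mathcal{V}(\A)$ is congruence modular. Every member of a Fregean variety is of this kind. She shows that projectivity divides the poset of completely meet irreducible congruences of $\A$ into Boolean groups with the unit removed, and that the elements of $\A$ are represented by \textsl{hereditary} subsets of this poset. If $\A$ is finite and has a Malcev term, then all hereditary sets occur. In general only some of them do, and the question remains which families of hereditary sets come from algebras.

In the present paper we answer this question for all finite algebras. With a family $A$ of hereditary subsets of an abstract frame we associate a directed graph, the \textsl{forcing relation}, which is computable from $A$ in polynomial time. We prove that $A$ represents a strongly Fregean algebra if and only if it contains certain elementary sets, forcing does not connect an Abelian class with anything else, and forcing has no cycles at the non-Abelian points. The algebra can then be chosen to generate a Fregean variety (Theorem~\ref{main}). This classifies the finite strongly Fregean algebras, and also the finite members of Fregean varieties, up to their congruences and commutator (Corollary~\ref{classification}). We do not classify infinite algebras.

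Every family that occurs is cut out of the hereditary sets by an acyclic system of Horn clauses (Theorem~\ref{Horn}), and the subtractive algebras correspond to simplicial complexes (Theorem~\ref{subtractive}). The longest forcing path gives the exact degree of permutability (Theorem~\ref{degree}). In particular, locally finite subtractive Fregean varieties are $3$-permutable (Corollary~\ref{varieties}). On the other hand, for every $n$ there is a Fregean variety with EDPC that is neither subtractive nor $n$-permutable (Example~\ref{chain}); for degrees of permutability in $1$-regular varieties in general see \cite{BarRaf97}. Finally, a single five-element family carries continuum many polynomially inequivalent algebras generating Fregean varieties (Example~\ref{continuum}). So, unlike in \cite{ISW09}, finite invariants cannot determine the polynomials.

Several ideas come from constraint satisfaction. Our segments and trees are a form of arc consistency \cite{FedVar98}. Forcing is modelled on the implication graph of a $2$-CNF formula \cite{APT79}, and its connection with Horn clauses on \cite{Lew78}. When the frame is an antichain we are dealing with multi-sorted Boolean relations, which are studied in \cite{BarKap24,DavZhu25}. The construction of terms from a finite lattice of equivalence relations goes back to Pixley \cite{Pix72}, who treated the arithmetical case.

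\section{Frames and the forcing relation}

This section is purely combinatorial. The first definition abstracts the structure found in \cite{Slo21}; compare the Fregean frames of \cite{ISW09}. The symbol $\subset$ allows equality.

\begin{definition}
A \emph{frame} is a finite poset $P$, partitioned into \emph{classes}, such that:
\begin{itemize}
\item each class $U$, with a zero added, is a vector space $\overline{U}$ over $\mathbb{Z}_{2}$;
\item each class is declared \emph{Abelian} or \emph{non-Abelian}, and the non-Abelian classes are singletons;
\item the set $p^{+}:=\{q\in P:q>p\}$ is the same closed set $U^{+}$ for all $p\in U$.
\end{itemize}
Here $S\subset P$ is \emph{closed} if it is an upset and $(S\cap W)\cup\{0\}$ is a subspace of $\overline{W}$ for every class $W$. We write $p\sim q$ if $p$ and $q$ lie in the same class.
\end{definition}

The classes are antichains. If $W$ meets $U^{+}$, then $W^{+}\subsetneq U^{+}$. Hence, when the classes are listed by increasing $|U^{+}|$, each $U^{+}$ is covered by the classes preceding $U$.

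Call $\varphi:P\to\mathbb{Z}_{2}$ \emph{linear} if on each class $U$ it agrees with a linear functional on $\overline{U}$. Let $\langle\varphi\rangle$ be the largest upset on which $\varphi$ vanishes. For an upset $a$, let $\partial a$ be the characteristic function of the set of maximal points of $P\setminus a$. We say that $a$ is \emph{hereditary} if $\partial a$ is linear, which restates \cite[Definition 24]{Slo21}. The family of hereditary sets is denoted by $\HH(P)$, and its member $P$ by $1$. A set $\langle\varphi\rangle$ is \emph{elementary} if $\varphi$ is linear and is nonzero on at most one class. Thus $1$ is elementary, and so is $e_{p}:=\{q:q\nleq p\}$ for every non-Abelian $p$.

For an upset $S$ we write $a\equiv_{S}b$ if $a\cap S=b\cap S$, and we abbreviate $\equiv_{p^{+}\cup\{p\}}$ to $\equiv_{p}$. The largest upset $S$ with $a\equiv_{S}b$ is $a\lr b:=\{p:a\equiv_{p}b\}$.

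A \emph{literal at} $p$ is a pair $l=(p,i)$ with $i\in\mathbb{Z}_{2}$. Its opposite is $\bar{l}:=(p,i+1)$, and it is called Abelian if $p$ is. We say that $a$ \emph{satisfies} $l$, and write $a\models l$, if $p^{+}\subset a$ and $\partial a(p)=i$. So $a$ satisfies exactly one literal at $p$ if $p^{+}\subset a$, and none otherwise. Two sets \emph{split} at $p$ if they satisfy opposite literals at $p$.

\begin{lemma}\label{basic}
Let $a,b\in\HH(P)$, let $\varphi,\psi$ be linear and let $S$ be an upset.
\begin{enumerate}
\item $\partial\langle\varphi\rangle(p)$ equals $\varphi(p)$ if $p^{+}\subset\langle\varphi\rangle$, and $0$ otherwise. In particular, $\langle\varphi\rangle$ is hereditary. Moreover, $a=\langle\partial a\rangle$ and $a$ is closed.
\item $a\equiv_{S}b$ iff $\partial a=\partial b$ on $S$. If $\varphi=\psi$ on $S$, then $\langle\varphi\rangle\equiv_{S}\langle\psi\rangle$.
\item $a$ and $b$ split at $p$ iff $p$ is a maximal point of $P\setminus(a\lr b)$.
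\end{enumerate}
\end{lemma}

\begin{proof}
(1) and (2) follow directly from the definitions. The point $p$ is maximal outside $a\lr b$ iff $a\equiv_{p^{+}}b$ and $p$ belongs to exactly one of $a,b$. That set contains $p^{+}$, and so both do. This gives (3).
\end{proof}

For the rest of this section we fix $A\subset\HH(P)$. For $C\subset A$ put $C^{S}:=\{a\in A:a\equiv_{S}c\text{ for some }c\in C\}$. Call a family $(C_{ab})_{a,b\in A}$ of subsets of $A$ \emph{coherent} if $C_{aa}\subset\{a\}$ for all $a$, and
\[
C_{ab}\subset C_{a'b'}^{S}\quad\text{whenever }a\equiv_{S}a'\text{ and }b\equiv_{S}b'.
\]
A union of coherent families is coherent.

\begin{definition}
The members of the largest coherent family are called \emph{segments} and are denoted by $\seg{a}{b}$. A set $C\subset A$ is \emph{convex} if $\seg{a}{b}\subset C$ for all $a,b\in C$.
\end{definition}

To compute the segments, start from $C_{aa}:=\{a\}$ and $C_{ab}:=A$ for $a\neq b$, and repeat the replacements
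\begin{equation}\label{algorithm}
C_{ab}:=C_{ab}\cap C_{a'b'}^{S},\quad\text{where }S=(a\lr a')\cap(b\lr b'),\tag{*}
\end{equation}
until nothing changes. There are at most $|A|^{3}$ proper replacements.

\begin{lemma}\label{convex}
\begin{enumerate}
\item If $f:A^{2}\to A$ is idempotent and preserves every $\equiv_{p}$, then $f(a,b)\in\seg{a}{b}$. Moreover, $a,b\in\seg{a}{b}=\seg{b}{a}$.
\item Singletons and intersections of convex sets are convex. If $C$ is convex, so is $C^{S}$. In particular, each $\equiv_{S}$-class in $A$ is convex, and so is $\{a\in A:a\models l\}$ for each literal $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
The families $(\{f(a,b)\})_{a,b}$ and $(\seg{b}{a})_{a,b}$ are coherent, which gives (1). If $a\equiv_{S}a'\in C$ and $b\equiv_{S}b'\in C$, then $\seg{a}{b}\subset\seg{a'}{b'}^{S}\subset C^{S}$. The rest of (2) is clear.
\end{proof}

\begin{definition}
Let $l,l'$ be literals at distinct points. We say that $l$ \emph{forces} $l'$, and write $l\fo l'$, if there are $a,b\in A$ such that $a$ satisfies $l$ and $l'$, $b$ satisfies $\bar{l}$ and $\bar{l'}$, and every member of $\seg{a}{b}$ that satisfies $l$ satisfies $l'$. The reflexive transitive closure of $\fo$ is denoted by $\fos$.
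\end{definition}

In this situation the points $p,q$ of $l,l'$ are incomparable, by Lemma~\ref{basic}.3. All members of $\seg{a}{b}$ contain $p^{+}\cup q^{+}$, by Lemma~\ref{convex}.2. Consequently, $l\fo l'$ iff $\bar{l'}\fo\bar{l}$.

\begin{definition}
The family $A\subset\HH(P)$ is \emph{acyclic} if:
\begin{enumerate}
\item[(A1)] $A$ contains all elementary sets;
\item[(A2)] if $l\fo l'$ and one of $l,l'$ is Abelian, then their points are in the same class;
\item[(A3)] $\fo$ has no directed cycle of non-Abelian literals.
\end{enumerate}
\end{definition}

Forcing also controls systems of congruence conditions arranged along a tree. A \emph{system} is a finite tree with a convex set $C_{v}$ at each vertex $v$ and an upset $S_{vw}$ at each edge $vw$. A \emph{solution} is a family of elements $c_{v}\in C_{v}$ with $c_{v}\equiv_{S_{vw}}c_{w}$ for every edge.

\begin{lemma}\label{path}
Let $v=v_{0},\ldots,v_{n}=w$, $n\geq0$, be a path in a system, and let $l,l'$ be literals. Suppose that some solution has $c_{v}\models l$, $c_{w}\models l'$, some solution has $c_{v}\models\bar{l}$, $c_{w}\models\bar{l'}$, and no solution has $c_{v}\models l$, $c_{w}\models\bar{l'}$. Then there are literals $k_{1},\ldots,k_{n}$ such that:
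\begin{enumerate}
\item each term of the sequence $l,k_{1},\ldots,k_{n},l'$ equals or forces the next one;
\item the point of $k_{i}$ belongs to $S_{v_{i-1}v_{i}}$, and two members of $C_{v_{i}}$ split at it.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=0$ the assertion follows from the convexity of $C_{v}$. Let $n>0$, and let $p,q$ be the points of $l,l'$. Keep in $C_{v}$ only the sets containing $p^{+}$, and in $C_{w}$ only those containing $q^{+}$. Next, replace every $C_{u}$ by the set of values of the solutions at $u$. This set is obtained, working from the leaves towards $u$, by intersections and by operations $C\mapsto C^{S}$, so it is convex. Now every solution on a subtree extends to the whole tree, and we may discard the vertices outside the path.

Put $S:=S_{v_{0}v_{1}}$ and $X:=\{c\in C_{v_{0}}:c\models l\}$. Let $Y$ be the set of values at $v_{1}$ of the solutions with $c_{w}\models\bar{l'}$. Both sets are nonempty, and $x\not\equiv_{S}y$ for all $x\in X$, $y\in Y$. Choose $x\in X$ and $y\in Y$ so that $T:=S\cap(x\lr y)$ is maximal, and take a maximal point $r$ of $S\setminus T$. Then $r^{+}\subset T$, and so $x\models k$ and $y\models\bar{k}$ for a literal $k$ at $r$. Let $D$ be the $\equiv_{T}$-class of $x$ and $y$. Each member of $D$ satisfies $k$ or $\bar{k}$. By the maximality of $T$, all members of $X\cap D$ satisfy $k$, and all members of $Y\cap D$ satisfy $\bar{k}$.

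Take $y'\in C_{v_{0}}$ with $y'\equiv_{S}y$. Then $y'\in D$ and $y'\models\bar{k}$, whence $y'\models\bar{l}$. Since $\seg{x}{y'}\subset C_{v_{0}}\cap D$, we get $l=k$ or $l\fo k$.

Consider the system on $v_{1},\ldots,v_{n}$ with $C_{v_{1}}\cap D$ in place of $C_{v_{1}}$. It has a solution with $c_{v_{1}}=y\models\bar{k}$ and $c_{w}\models\bar{l'}$. It has none with $c_{v_{1}}\models k$ and $c_{w}\models\bar{l'}$, since then $c_{v_{1}}\in Y\cap D$. A solution of the whole system with $c_{v_{0}}=x$ restricts to a solution with $c_{v_{1}}\models k$, and therefore with $c_{w}\models l'$. We put $k_{1}:=k$ and apply the induction hypothesis.
\end{proof}

A \emph{requirement} for a system is a pair $(v,l)$ such that each member of $C_{v}$ satisfies $l$ or $\bar{l}$. A solution \emph{meets} it if $c_{v}\models l$.

\begin{corollary}\label{pairs}
Let $W$ be a minimal set of requirements that cannot be met by a single solution. Then $l\fos\bar{k}$ for any two distinct members $(v,l),(w,k)$ of $W$.
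\end{corollary}

\begin{proof}
Incorporate the other members of $W$ into the convex sets, and apply Lemma~\ref{path} with $l'=\bar{k}$.
\end{proof}

Suppose now that we are given a tree with upsets $S_{vw}$ and with sets $h_{v}\in\HH(P)$, not necessarily in $A$, such that $h_{v}\equiv_{S_{vw}}h_{w}$ for every edge. A family of upsets $\Gamma=(\Gamma_{v})$ is an \emph{obstruction} if the system with $C_{v}:=\{c\in A:c\equiv_{\Gamma_{v}}h_{v}\}$ has no solution. We order the obstructions by inclusion at each vertex.

\begin{lemma}\label{obstruction}
Assume \textup{(A1)} and \textup{(A2)}, and let $\Gamma$ be a minimal obstruction. If $p$ is a minimal point of $\Gamma_{v}$, then $p$ is non-Abelian and $h_{v}$ satisfies a literal $l_{v,p}$ at $p$. Moreover, $l_{v,p}\fos\overline{l_{w,q}}$ for any two distinct pairs $(v,p),(w,q)$ of this kind.
\end{lemma}

\begin{proof}
After deleting $p$ from $\Gamma_{v}$ we get a solution, and $c_{v}$ and $h_{v}$ split at $p$ by Lemma~\ref{basic}.3. So $l_{v,p}$ exists. Delete all minimal points from all the $\Gamma_{v}$. For the resulting system the pairs $(v,l_{v,p})$ form a set as in Corollary~\ref{pairs}, which proves the last assertion.

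Suppose that one of the minimal points lies in an Abelian class $U$. Then all of them do, by (A2). Hence $\Gamma_{v}\subset U^{+}\cup U$ and $U^{+}\subset h_{v}$ whenever $\Gamma_{v}\neq\emptyset$. Let $\varphi_{v}$ agree with $\partial h_{v}$ on $U$ and vanish elsewhere. Then $\varphi_{v}=\partial h_{v}$ on $\Gamma_{v}$ and $\varphi_{v}=\varphi_{w}$ on $S_{vw}$. By (A1) and Lemma~\ref{basic}.2, the sets $\langle\varphi_{v}\rangle$ form a solution for $\Gamma$, a contradiction.
\end{proof}

\section{Forcing in Fregean algebras}

Let $\Cm(\mathbf{R})$ be the poset of completely meet irreducible congruences of an algebra $\mathbf{R}$, and let $\mu^{+}$ be the cover of $\mu\in\Cm(\mathbf{R})$. We write $\mu\sim\nu$ if the intervals $I[\mu,\mu^{+}]$ and $I[\nu,\nu^{+}]$ are projective, and we call $\mu$ \emph{Abelian} if $[\mu^{+},\mu^{+}]\leq\mu$. We shall use the commutator theory of \cite{FreMcK87} and the following known results.

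\begin{theorem}\label{known}
\begin{enumerate}
\item \cite[Theorem 6.2]{FreMcK87} In a congruence modular variety, a congruence $\alpha$ with $[\alpha,\alpha]=\mathbf{0}$ permutes with every congruence.
\item \cite[Theorem 1, Lemma 4]{Slo21} In a congruence modular variety, a non-Abelian $\mu\in\Cm(\mathbf{R})$ is meet prime and is $\sim$-related only to itself.
\item \cite{Hag73} A $1$-regular variety is congruence modular and is $n$-permutable for some $n$.
\item \cite{HagMit73} A variety is $n$-permutable iff its finitely generated free algebras are, iff it has terms $m_{1},\ldots,m_{n-1}$ satisfying $x=m_{1}(x,y,y)$, $m_{i}(x,x,y)=m_{i+1}(x,y,y)$ for $i<n-1$, and $m_{n-1}(x,x,y)=y$.
\item \cite[Theorem 2.10]{ISW09} If $\A$ is finite, $\mathrm{HS}(\A)$ is congruence orderable and $\mathcal{V}(\A)$ is $1$-regular, then $\mathcal{V}(\A)$ is Fregean.
\end{enumerate}
\end{theorem}

Put $M(\alpha):=\{\mu\in\Cm(\A):\alpha\leq\mu\}$ and $M(a):=M(\Theta_{\A}(1,a))$. If $\mu^{+}=\nu^{+}$, let $\mu\bullet\nu$ be the set of pairs from $\mu^{+}$ that belong to both or to neither of $\mu,\nu$. The next theorem collects Lemma 4, Theorems 11, 13 and 23, Corollary 14, and Propositions 20 and 27 of \cite{Slo21}.

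\begin{theorem}\label{source}
Let $\A$ be finite and strongly Fregean, and let $\mu,\nu\in\Cm(\A)$.
\begin{enumerate}
\item The centralizer $(\mu:\mu^{+})$ is contained in $\mu^{+}$.
\item $\mu\sim\nu$ iff $\mu^{+}=\nu^{+}$ and $\mu\bullet\nu\in\Con(\A)$.
\item $\Cm(\A)$ is a frame whose classes are the $\sim$-classes. The class of $\mu$ has addition $\bullet$ and zero $\mu^{+}$, and is Abelian iff $\mu$ is.
\item $M$ is a bijection from $\Con(\A)$ onto the family of closed sets.
\item $M(a)$ is hereditary and $M(\Theta_{\A}(a,b))=M(a)\lr M(b)$ for $a,b\in A$.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $P$ be a frame and $A\subset\HH(P)$. An algebra $\A$ with universe $A$ and constant $1=P$ \emph{realizes} $(P,A)$ if it is strongly Fregean and $p\mapsto{\equiv_{p}}$ is an isomorphism of frames from $P$ onto $\Cm(\A)$.
\end{definition}

By Theorem~\ref{source}, the map $a\mapsto M(a)$ identifies each finite strongly Fregean algebra with a realization of $(\Cm(\A),M(A))$. The congruences of a realization are the relations $\equiv_{S}$ with $S$ closed, and the cover of $\equiv_{p}$ is $\equiv_{p^{+}}$. To see that realizable families are acyclic we need two lemmas.

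\begin{lemma}\label{image}
Let $\A$ realize $(P,A)$, and let $\A'$ be its expansion by all constants. Every segment has the form $\pi(E)$, where $\mathbf{R}\in\mathcal{V}(\A')$ is finite, $\pi:\mathbf{R}\to\A'$ is a homomorphism, necessarily onto, and $E$ is a congruence class of $\mathbf{R}$. In particular, segments are closed under the idempotent term operations of $\A$.
\end{lemma}

\begin{proof}
The set $A$ and the singletons have this form. If $\pi_{1}(E_{1})\cap\pi_{2}(E_{2})$ is nonempty, it is the image of the trace of $E_{1}\times E_{2}$ on the algebra $\{(r_{1},r_{2}):\pi_{1}(r_{1})=\pi_{2}(r_{2})\}$. The set $\pi(E)^{S}$ is the second projection of the trace of $E\times A$ on the algebra $\{(r,a):\pi(r)\equiv_{S}a\}$. Now use (\ref{algorithm}).
\end{proof}

\begin{lemma}\label{three}
Let $\mathbf{R}$ belong to a congruence modular variety, and let $\mu,\nu\in\Cm(\mathbf{R})$ be such that $I[\mu,\mu^{+}]$ and $I[\nu,\nu^{+}]$ are not projective within $I[\mu\wedge\nu,\mathbf{1}_{\mathbf{R}}]$. Suppose that a congruence class $E$ lies in one class of $\mu^{+}\wedge\nu^{+}$, and meets exactly two classes of $\mu$ and exactly two classes of $\nu$. Then $E$ meets at least three classes of $\mu\wedge\nu$. It meets four if $\mu$ or $\nu$ is Abelian.
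\end{lemma}

\begin{proof}
We may assume that $E$ is a class of $\gamma\leq\mu^{+}\wedge\nu^{+}$. Then $\gamma\vee\mu=\mu^{+}$ and $\gamma\vee\nu=\nu^{+}$, so $\gamma$ covers both $\gamma\wedge\mu$ and $\gamma\wedge\nu$. If these were equal, modularity would give
\[
I[\mu,\mu^{+}]\searrow I[\mu\wedge\nu,(\mu\wedge\nu)\vee\gamma]\nearrow I[\nu,\nu^{+}].
\]
Hence $\gamma=(\gamma\wedge\mu)\vee(\gamma\wedge\nu)$. It follows that $\mu$ and $\nu$ induce different partitions of $E$, which is the first assertion. If $\mu$ is Abelian, then $[\gamma\wedge\nu,\gamma\wedge\nu]\leq\gamma\wedge\nu\wedge\mu$. By Theorem~\ref{known}.1, applied modulo this meet, $\gamma\wedge\mu$ and $\gamma\wedge\nu$ permute. Thus each block of one partition meets each block of the other.
\end{proof}

\begin{theorem}\label{necessity}
If $\A$ realizes $(P,A)$, then $A$ is acyclic. Moreover, if $a,b$ witness $l\fo l'$ for non-Abelian $l,l'$, then some member of $\seg{a}{b}$ satisfies $\bar{l}$ and $l'$.
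\end{theorem}

\begin{proof}
Step 1. Let $z=\langle\varphi\rangle$, where $\varphi$ is linear, vanishes outside a class $U$, and $\varphi(p)=1$. As $z$ is closed and $p\notin z$, we have ${\equiv_{z}}\nleq{\equiv_{p}}$. By $1$-regularity there is $a\in A$ with $z\subset a$ and $p\notin a$. The subspace determined by $a\cap U$ is proper and contains the kernel of $\varphi$, so $a\cap U=z\cap U$. Hence $\varphi$ vanishes on the upset $a$, and $a=z$. This proves (A1).

Step 2. Let $a,b$ witness $l\fo l'$, where $l,l'$ lie at points $p\nsim q$. Write $\seg{a}{b}=\pi(E)$ as in Lemma~\ref{image}. Lemma~\ref{three} applies to $E$ and the preimages of $\equiv_{p}$ and $\equiv_{q}$. One of the four combinations of literals at $p,q$ is missing from $\seg{a}{b}$. So $p$ and $q$ are non-Abelian, and the other three combinations occur. This proves (A2) and the last assertion.

Step 3. Suppose that $l_{0}\fo l_{1}\fo\cdots\fo l_{k}=l_{0}$, where $l_{i}$ lies at a non-Abelian point $p_{i}$. Then $k\geq2$. We go twice around the cycle, taking the indices in $\mathbb{Z}_{2k}$. Let $a_{i},b_{i}$ witness $l_{i}\fo l_{i+1}$, and write $\seg{a_{i}}{b_{i}}=\pi_{i}(E_{i})$ with $\pi_{i}:\mathbf{R}_{i}\to\A'$. Put
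\[
R:=\Big\{r\in\prod_{i}R_{i}:\pi_{i-1}(r_{i-1})\equiv_{p_{i}}\pi_{i}(r_{i})\text{ for all }i\Big\},\qquad E:=R\cap\prod_{i}E_{i}.
\]
If $r\in E$ and $\pi_{i}(r_{i})\models l_{i}$, then $\pi_{i}(r_{i})\models l_{i+1}$, and so $\pi_{i+1}(r_{i+1})\models l_{i+1}$. Thus either $\pi_{i}(r_{i})\models l_{i}$ for all $i$, or $\pi_{i}(r_{i})\models\bar{l_{i}}$ for all $i$. Preimages of the $a_{i}$ and of the $b_{i}$ show that both cases occur.

The set $R$ is the universe of an algebra $\mathbf{R}\in\mathcal{V}(\A')$, and $E$ is a congruence class of $\mathbf{R}$. Let $\mu$ and $\nu$ be the preimages of $\equiv_{p_{0}}$ under the surjections $r\mapsto\pi_{0}(r_{0})$ and $r\mapsto\pi_{k}(r_{k})$. They are non-Abelian members of $\Cm(\mathbf{R})$. The set $E$ lies in one class of $\mu^{+}\wedge\nu^{+}$, and $\mu,\nu$ divide it into the same two blocks. By Lemma~\ref{three} we have $\mu\sim\nu$, and so $\mu=\nu$ by Theorem~\ref{known}.2.

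Now choose $r$ with $\pi_{-1}(r_{-1})=\pi_{0}(r_{0})=e_{p_{0}}$ and $\pi_{i}(r_{i})=1$ for the remaining $i$. Since $p_{-1}$ and $p_{1}$ are incomparable with $p_{0}$, we have $r\in R$. But $(1,r)\in\nu\setminus\mu$, a contradiction. This proves (A3).
\end{proof}

In an $n$-permutable variety the terms $m_{i}$ of Theorem~\ref{known}.4 bound the length of forcing paths. For a non-Abelian literal $l$ take $a\models l$ and $b\models\bar{l}$, and let $\tau(l)$ be the least $i$ with $m_{i}(a,a,b)\models\bar{l}$. This number does not depend on $a,b$, and $1\leq\tau(l)\leq n-1$.

\begin{lemma}\label{tau}
Let $\A$ realize $(P,A)$ and belong to an $n$-permutable variety. If $l\fo l'$ for non-Abelian $l,l'$, then $\tau(l)<\tau(l')$.
\end{lemma}

\begin{proof}
Let $p,q$ be the points of $l,l'$, let $a,b$ witness $l\fo l'$, and let $c\in\seg{a}{b}$ satisfy $\bar{l}$ and $l'$. For $i\leq\tau(l)$ we have $m_{i}(a,c,b)\equiv_{p}m_{i}(a,b,b)$. The latter element is $a$ or $m_{i-1}(a,a,b)$, so it satisfies $l$. Since $m_{i}(a,c,b)\in\seg{a}{b}$ by Lemma~\ref{image}, we get $m_{i}(a,a,b)\equiv_{q}m_{i}(a,c,b)\models l'$.
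\end{proof}

\section{Admissible operations}

Throughout this section $A\subset\HH(P)$ is acyclic. We construct the operations that will turn $A$ into an algebra from a Fregean variety. For an Abelian point $p$ let
\[
\Delta_{p}:=\Big\{(a_{1},\ldots,a_{4})\in\HH(P)^{4}:a_{1}\equiv_{p^{+}}\cdots\equiv_{p^{+}}a_{4}\text{ and }\sum_{i}\partial a_{i}(p)=0\Big\}.
\]

\begin{definition}
A map $g:A^{n}\to\HH(P)$ is \emph{admissible} if it preserves $\equiv_{p}$ for every $p$ and $\Delta_{p}$ for every Abelian $p$. An \emph{admissible operation} is an admissible map with values in $A$.
\end{definition}

Relations are applied to tuples coordinatewise. The admissible operations form a clone containing the constants. By Lemma~\ref{basic}, if $\varphi_{x}$ is linear for each $x\in A^{n}$, then $x\mapsto\langle\varphi_{x}\rangle$ is admissible provided that:
\begin{itemize}
\item $\varphi_{x}(p)$ depends only on the $\equiv_{p}$-class of $x$;
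\item $\sum_{i}\varphi_{x_{i}}(p)=0$ whenever $p$ is Abelian and $x_{1},\ldots,x_{4}$ are related by $\Delta_{p}$.
\end{itemize}
Conversely, $\varphi_{x}:=\partial g(x)$ has these properties if $g$ is admissible. We use this test below without further comment.

A \emph{specification} $(g,T)$ consists of an admissible map $g:A^{2}\to\HH(P)$ and of upsets $T_{x}$, $x\in A^{2}$. A finite tree whose vertices are labelled by pairs $x_{v}\in A^{2}$ then becomes a system: $S_{vw}$ is the largest upset $S$ with $x_{v}\equiv_{S}x_{w}$, and
\[
C_{v}:=\{c\in A:c\equiv_{T_{x_{v}}}g(x_{v})\}.
\]
We call the specification \emph{consistent} if every labelled tree has a solution.

\begin{proposition}\label{extension}
Let $(g,T)$ be consistent.
\begin{enumerate}
\item If $U$ is an Abelian class and $U^{+}\subset T_{x}$ for all $x$, then the specification remains consistent when $U$ is added to every $T_{x}$.
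\item There is an admissible operation $f$ with $f(x)\equiv_{T_{x}}g(x)$ for all $x\in A^{2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Otherwise some labelled tree, with $h_{v}:=g(x_{v})$, has a minimal obstruction $\Gamma$ with $\Gamma_{v}\subset T_{x_{v}}\cup U$. By consistency, some $\Gamma_{v}$ contains a point $p\in U\setminus T_{x_{v}}$. Since $T_{x_{v}}$ is an upset and $U$ is an antichain, $p$ is minimal in $\Gamma_{v}$. This contradicts Lemma~\ref{obstruction}.

(2) We add the classes $U$ to all the $T_{x}$, in order of increasing $|U^{+}|$. At each step we keep the specification consistent and do not change $g(x)\cap T_{x}$ for the current $T_{x}$. At the end $T_{x}=P$, and the one-vertex trees show that $g$ takes values in $A$. In view of (1), we need only consider a non-Abelian class $\{p\}$ with $p^{+}\subset T_{x}$ for all $x$.

By (A2) and (A3), there is a literal $l$ at $p$ for which $l\fos\bar{l}$ fails. Put $X:=\{x:p^{+}\subset g(x)\}$. Call $x\in X$ \emph{bound} if some labelled tree has a vertex with label $x$ at which every solution satisfies $\bar{l}$. The set $X$ is a union of $\equiv_{p}$-classes. So is the set of bound pairs, as we see by attaching a new leaf to such a vertex. For $x\in X$ reset the value of $\partial g(x)$ at $p$ so that the resulting set $g'(x)$ satisfies $\bar{l}$ if $x$ is bound, and $l$ otherwise. For $x\notin X$ put $g'(x):=g(x)$. Then $g'$ is admissible. If $x\in X$ and $p\in T_{x}$, then $x$ is bound iff $g(x)\models\bar{l}$, by consistency. Hence $g'(x)\equiv_{T_{x}}g(x)$ for all $x$.

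It remains to show that $g'$ with the upsets $T_{x}\cup\{p\}$ is consistent. Take a labelled tree, and at each vertex with a bound label glue a tree witnessing this fact. Regard the enlarged tree as a system for $(g,T)$, and consider the requirements $(v,l)$ for all $v$ such that $x_{v}\in X$ is not bound. Suppose that they cannot all be met, and take a minimal subset with this property. It is not empty, by consistency, and it is not a singleton, by the definition of a bound pair. So Corollary~\ref{pairs} gives $l\fos\bar{l}$, a contradiction.

A solution meeting all these requirements has $c_{v}\equiv_{p}g'(x_{v})$ at each original vertex with $x_{v}\in X$. The same is true if $x_{v}\notin X$, since then the two sets agree on $p^{+}$ and neither contains $p$.
\end{proof}

\begin{lemma}\label{operations}
\begin{enumerate}
\item Let $\Lambda$ be a set of non-Abelian literals such that $l\in\Lambda$ and $l\fo l'$ imply $l'\in\Lambda$. There is an idempotent admissible operation $t_{\Lambda}$ such that, whenever $l$ is non-Abelian, $a\models l$ and $b\models\bar{l}$, the set $t_{\Lambda}(a,b)$ satisfies $l$ if $l\in\Lambda$, and $\bar{l}$ otherwise.
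\item Let $U$ be an Abelian class. There is an admissible operation $s_{U}$ such that $s_{U}(a,b)\equiv_{b\cup U^{+}}a$ for all $a,b$, and $\partial s_{U}(a,b)=\partial a+\partial b$ on $U$ whenever $U^{+}\subset a$. In particular, $s_{U}(a,1)=a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $T_{(a,b)}$ consist of $a\lr b$ and of the non-Abelian points at which $a,b$ split. Let $\varphi_{(a,b)}$ agree with $\partial b$ at those of the latter points where the literal of $a$ is not in $\Lambda$, and with $\partial a$ everywhere else. Put $g(x):=\langle\varphi_{x}\rangle$. By Proposition~\ref{extension}.2, it suffices to check that $(g,T)$ is consistent.

Take a tree with labels $(a_{v},b_{v})$. The system in which $C_{v}$ is the $\equiv_{a_{v}\lr b_{v}}$-class of $a_{v}$ has the solutions $(a_{v})$ and $(b_{v})$. The specification adds requirements of two kinds. Those of the form $(v,l)$ with $l\in\Lambda$ are met by the first solution. Those of the form $(w,\bar{k})$ with $k\notin\Lambda$ are met by the second. A minimal set of them that cannot be met would contain one of each kind. Then $l\fos k$ by Corollary~\ref{pairs}, contrary to the assumption on $\Lambda$.

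(2) Let $\varphi_{(a,b)}$ equal $\partial a+\partial b$ on $U$ and $\partial a$ elsewhere. Put $g(x):=\langle\varphi_{x}\rangle$ and $T_{(a,b)}:=b\cup U^{+}$. As $\partial b$ vanishes on $b$, we have $g(a,b)\equiv_{T_{(a,b)}}a$. So the first coordinates of the labels solve every labelled tree. Now apply both parts of Proposition~\ref{extension}.
\end{proof}

For any class $U$ put $d_{U}(a,b):=\langle\varphi\rangle$, where $\varphi$ is the characteristic function of the set of points of $U$ at which $a,b$ split. On $U$ this function equals $\partial a+\partial b$ if $U^{+}\subset a\cap b$, and $0$ otherwise. So $d_{U}$ has elementary values and is an admissible operation. Moreover, $a\lr b\subset d_{U}(a,b)$, and in particular $d_{U}(a,a)=1$. Let $\mathcal{D}$ be the finite set of all operations $d_{U}(f,g)$, where $f,g$ are idempotent admissible binary operations.

Let $\Ah$ be the set $A$ endowed with any set of admissible operations that includes the constants and all admissible operations of arity at most $3$.

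\begin{proposition}\label{regular}
The variety $\mathcal{V}(\Ah)$ satisfies
\begin{equation}\label{quasi}
x=y\iff d(x,y)=1\text{ for all }d\in\mathcal{D}.\tag{**}
\end{equation}
Consequently, it is $1$-regular.
\end{proposition}

\begin{proof}
The admissible binary operations form the free algebra of $\mathcal{V}(\Ah)$ generated by the two projections. Let $\theta$ be its congruence generated by the pairs $(1,d)$, $d\in\mathcal{D}$. To get (\ref{quasi}) we must show that $\theta$ relates the projections. We prove that $(f,g)\in\theta$ for all idempotent $f,g$, by induction on the size of
\[
D(f,g):=\{(x,p)\in A^{2}\times P:f(x)\not\equiv_{p}g(x)\}.
\]
Let $L$ be the set of literals $l$ such that $f(x)\models l$ and $g(x)\models\bar{l}$ for some $x$. If $L$ is empty, then $f=g$ by Lemma~\ref{basic}.3. Three cases remain.

Case 1: $f(x_{0})$ and $g(x_{0})$ split at a point $p$ of an Abelian class $U$, for some $x_{0}$. Put $f':=s_{U}(f,d_{U}(f,g))$. This operation is idempotent and is $\theta$-related to $s_{U}(f,1)=f$. For every $x$, the set $f'(x)$ agrees with $f(x)$ on $f(x)\lr g(x)$, so $D(f',g)\subset D(f,g)$. Further, $U^{+}\subset f'(x_{0})$ and $\partial f'(x_{0})(p)=\partial f(x_{0})(p)+1$, so $f'(x_{0})\equiv_{p}g(x_{0})$. Thus the inclusion is proper, and $(f',g)\in\theta$.

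Case 2: $L$ consists of non-Abelian literals and has distinct members $l,l'$. By (A2) and (A3), we may assume that $l'\notin\Lambda:=\{k:l\fos k\}$. Put $h:=t_{\Lambda}(f,g)$. As $t_{\Lambda}$ is idempotent and admissible, $D(f,h)$ and $D(h,g)$ are contained in $D(f,g)$. The first of them omits a pair $(x,p)$ that contributes $l$ to $L$, and the second omits one that contributes $l'$. Hence $(f,h),(h,g)\in\theta$.

Case 3: $L$ consists of one literal, at a non-Abelian point $p$. By Lemma~\ref{basic}.3, $f(x)\equiv_{q}g(x)$ for all $x$ and all $q\nleq p$, and $f(x)=g(x)$ unless these sets split at $p$. For $x\in A^{2}$ and $z\in A$ put
\[
\sigma(x,z):=\begin{cases}f(x)&\text{if }p\in z,\\ g(x)&\text{if }p\notin z.\end{cases}
\]
If $q\nleq p$, then $\sigma(x,z)\equiv_{q}f(x)$, so $\sigma$ preserves $\equiv_{q}$ and, for Abelian $q$, also $\Delta_{q}$. If $q\leq p$, then sets related by $\equiv_{q}$ agree at $p$. So do sets related by $\Delta_{q}$, because an Abelian $q$ differs from $p$. Hence $\sigma$ is an admissible ternary operation. With $d:=d_{\{p\}}(f,g)$ we have $\sigma(x,1)=f(x)$ and $\sigma(x,d(x))=g(x)$, and so $(f,g)\in\theta$.

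Finally, (\ref{quasi}) applied to quotients shows that every congruence in the variety is determined by its $1$-class.
\end{proof}

\section{Representations}

We can now prove the main result.

\begin{theorem}\label{main}
Let $P$ be a frame and $A\subset\HH(P)$. The following conditions are equivalent:
\begin{enumerate}
\item $(P,A)$ is realized by a strongly Fregean algebra;
\item $(P,A)$ is realized by an algebra of finite type that generates a Fregean variety;
\item $A$ is acyclic.
\end{enumerate}
They can be tested in time polynomial in $|P|+|A|$.
\end{theorem}

\begin{proof}
$(2)\Rightarrow(1)$ is obvious, and $(1)\Rightarrow(3)$ is Theorem~\ref{necessity}. The last assertion follows from (\ref{algorithm}), as there are $|P|+1$ elementary sets. Assume (3). We show that $\Ah$ realizes $(P,A)$ and generates a Fregean variety.

Step 1. We find the congruences of $\Ah$. Each $\equiv_{S}$ is one. Conversely, let $\alpha\in\Con(\Ah)$, and let $S$ be the intersection of the members of $1/\alpha$. This set is closed. By $1$-regularity, to get $\alpha={\equiv_{S}}$ it suffices to show that each $b\in A$ containing $S$ lies in $1/\alpha$.

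Suppose first that $b=\langle\varphi\rangle$ is elementary, with $\varphi$ vanishing outside a class $U$. If some $a\in1/\alpha$ does not contain $U^{+}$, consider the operation that sends $z$ to $1$ when $U^{+}\subset z$, and to $b$ otherwise. It is admissible and maps $(1,a)$ to $(1,b)$. If all members of $1/\alpha$ contain $U^{+}$, then $(S\cap U)\cup\{0\}$ is the common kernel of the functionals $\partial a|_{U}$, $a\in1/\alpha$. Since $\varphi$ vanishes on $S$, its restriction to $U$ is a sum of some of them. Hence $b$ is obtained from $1$ by applying operations $z\mapsto d_{U}(z,a)$ with $a\in1/\alpha$. In both cases $b\in1/\alpha$.

Now let $b\supset S$ be arbitrary. For $d\in\mathcal{D}$ the set $d(1,b)$ is elementary and $d(1,b)\equiv_{S}d(1,1)=1$. Thus $d(1,b)\in1/\alpha$, and (\ref{quasi}) gives $b\in1/\alpha$.

If $S$ is closed and $p\notin S$, some linear function supported on the class of $p$ vanishes on $S$ but not at $p$. So some elementary set contains $S$ but not $p$. Therefore $S\mapsto{\equiv_{S}}$ is a dual isomorphism from the lattice of closed sets onto $\Con(\Ah)$.

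Step 2. By Step 1, ${\equiv_{S}}\vee\Theta(1,a)={\equiv_{S\cap a}}$ for closed $S$. If this congruence equals ${\equiv_{S}}\vee\Theta(1,b)$, then $a\equiv_{S}b$. So $\mathrm{H}(\Ah)$ is congruence orderable. Since $\Ah$ has no proper subalgebras, Proposition~\ref{regular} and Theorem~\ref{known}.5 show that $\mathcal{V}(\Ah)$ is Fregean. In particular, $\Ah$ is strongly Fregean.

Step 3. We identify the frame of $\Ah$. The join irreducible closed sets are the sets $p^{+}\cup\{p\}$, with lower covers $p^{+}$. Hence $p\mapsto{\equiv_{p}}$ is an order isomorphism onto $\Cm(\Ah)$, and the cover of $\equiv_{p}$ is $\equiv_{p^{+}}$.

Let $p$ be Abelian. The relation $\Delta_{p}$ contains $(a,a,b,b)$ and $(a,b,a,b)$ whenever $a\equiv_{p^{+}}b$. For $(a_{1},\ldots,a_{4})\in\Delta_{p}$ we have $a_{1}\equiv_{p}a_{2}$ iff $a_{3}\equiv_{p}a_{4}$. As term operations preserve $\Delta_{p}$, the term condition holds, and $\equiv_{p}$ is Abelian. Let $p$ be non-Abelian. Put $j_{p}(a,b):=e_{p}$ if both $a$ and $b$ satisfy $(p,1)$, and $j_{p}(a,b):=1$ otherwise. This operation is admissible and violates the term condition on $\{1,e_{p}\}$, so $\equiv_{p}$ is non-Abelian.

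Let $p\neq q$. If $p\sim q$, then ${\equiv_{p}}\bullet{\equiv_{q}}={\equiv_{p+q}}$ by Lemma~\ref{basic}.2 and linearity. Hence ${\equiv_{p}}\sim{\equiv_{q}}$ by Theorem~\ref{source}.2. Conversely, if ${\equiv_{p}}\sim{\equiv_{q}}$, then $p^{+}=q^{+}$ and ${\equiv_{p}}\bullet{\equiv_{q}}={\equiv_{r}}$ for some $r\notin\{p,q\}$ with $r^{+}=p^{+}$. Were $p\nsim q$, the set $S:=p^{+}\cup\{p,q\}$ would be closed. Then ${\equiv_{S}}\leq{\equiv_{r}}$ would give $r\in S$, a contradiction.
\end{proof}

Call two algebras \emph{congruence equivalent} if some bijection between their universes preserves $1$, carries the congruences of one onto those of the other, and preserves the commutator.

\begin{corollary}\label{classification}
The assignment $\A\mapsto(\Cm(\A),M(A))$ is a one-to-one correspondence between the finite strongly Fregean algebras, up to congruence equivalence, and the pairs $(P,A)$ with $A$ acyclic, up to isomorphism. Every finite strongly Fregean algebra has an expansion, with the same congruences and commutator, that generates a Fregean variety.
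\end{corollary}

\begin{proof}
The pair is defined in terms of $1$, the congruences and the commutator, and it determines the congruences. To see that it determines the commutator, let $\mu\in\Cm(\A)$ and $\alpha,\beta\nleq\mu$. Then $[\alpha,\beta]\leq\mu$ iff $[\alpha\vee\mu,\beta\vee\mu]\leq\mu$. By Theorem~\ref{source}.1, this holds iff $\mu$ is Abelian and $\alpha,\beta\leq\mu^{+}$. The first assertion now follows from Theorem~\ref{main}.

Let $f$ be an operation of a realization $\A$, and let $p$ be Abelian. On a product of $\equiv_{p^{+}}$-classes, $\partial f(x)(p)$ is a Boolean function of those $\partial x_{i}(p)$ for which $p^{+}\subset x_{i}$. By the term condition, the effect of changing one variable does not depend on the others, so this function is affine. Thus $f$ is admissible, and we may include it among the operations of $\Ah$.
\end{proof}

Next we describe how an acyclic family lies in $\HH(P)$.

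\begin{definition}
A \emph{Horn system} on $P$ is a family $\mathcal{K}$ of sets of non-Abelian literals such that:
\begin{itemize}
\item the literals of each $K\in\mathcal{K}$ lie at distinct, pairwise incomparable points, and at least two of them have the form $(p,1)$;
\item there is an injective integer-valued function $\rho$ on the non-Abelian literals with $\rho(\bar{l})=-\rho(l)$, such that $\rho(l)+\rho(l')>0$ for any distinct $l,l'$ from the same $K\in\mathcal{K}$.
\end{itemize}
We denote by $\HH(P,\mathcal{K})$ the family of those $h\in\HH(P)$ that, for each $K\in\mathcal{K}$, fail to satisfy some literal of $K$.
\end{definition}

To explain the name, call $l$ positive if $\rho(l)>0$, and list the non-Abelian points by decreasing $|\rho|$. Each $K$ has at most one negative literal, and only at its last point. So excluding $K$ is a Horn clause whose conclusion, if there is one, comes after all its premises.

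\begin{theorem}\label{Horn}
Every finite strongly Fregean algebra is represented by a family $\HH(P,\mathcal{K})$, where $\mathcal{K}$ is a Horn system. Conversely, if $P$ is an antichain of non-Abelian points, then $\HH(P,\mathcal{K})$ is acyclic for every Horn system $\mathcal{K}$.
\end{theorem}

\begin{proof}
Let $A$ be acyclic. Number the non-Abelian literals by distinct natural numbers $n(l)$ that decrease along $\fo$, and put $\rho(l):=2^{n(l)}-2^{n(\bar{l})}$. Then $\rho$ is injective. It decreases along $\fo$, because $l\fo l'$ implies $\bar{l'}\fo\bar{l}$.

For $h\in\HH(P)\setminus A$ take a minimal obstruction $\Gamma$ for the one-vertex tree carrying $h$. Let $K_{h}$ be the set of literals that $h$ satisfies at the minimal points of $\Gamma$, as in Lemma~\ref{obstruction}. They are non-Abelian. A set satisfies all of them iff it agrees with $h$ on $\Gamma$, so no member of $A$ does. In particular, $1$ and the sets $e_{p}$ do not, and hence $K_{h}$ has at least two literals of the form $(p,1)$. For distinct $l,l'\in K_{h}$ we have $l\fos\bar{l'}\neq l$, so $\rho(l)>-\rho(l')$. Thus the sets $K_{h}$ form a Horn system defining $A$.

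For the converse, let $A=\HH(P,\mathcal{K})$. Conditions (A1) and (A2) are clear. For an integer $t$, let $f_{t}(a,b)$ be the set that at each point satisfies the literal $l$ of $a$ if $\rho(l)\leq t$, and the literal of $b$ otherwise. Suppose that $a,b\in A$ and $f_{t}(a,b)$ satisfies all of $K\in\mathcal{K}$. Some $l\in K$ fails in $b$, and then $a\models l$ and $\rho(l)\leq t$. Some $l'\in K$ fails in $a$, and then $\rho(\bar{l'})>t$. So $l\neq l'$ and $\rho(l)+\rho(l')<0$, which is impossible. Hence $f_{t}$ is an operation on $A$, and $f_{t}(a,b)\in\seg{a}{b}$ by Lemma~\ref{convex}.1. If $a,b$ witness $l\fo l'$, then $f_{\rho(l)}(a,b)$ satisfies $l$, and therefore $l'$. This gives $\rho(l')<\rho(l)$, and (A3) follows.
\end{proof}

Over an arbitrary frame, a Horn system need not define an acyclic family (Example~\ref{nonexample}). It does if all its literals have the form $(p,1)$, and this is exactly the subtractive case. Recall that a term $s$ is \emph{subtractive} if $s(x,x)=1$ and $s(1,x)=x$. By a \emph{complex} on $P$ we mean a family $\mathcal{N}$ of antichains of non-Abelian points that is closed under subsets and contains all such antichains of size at most one. For $h\in\HH(P)$ let $N(h)$ be the set of non-Abelian $p$ with $\partial h(p)=1$.

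\begin{theorem}\label{subtractive}
Let $P$ be a frame and $A\subset\HH(P)$. The following conditions are equivalent:
\begin{enumerate}
\item $(P,A)$ is realized by an algebra with a subtractive term;
\item $(P,A)$ is realized by an algebra generating a subtractive Fregean variety;
\item $A=\{h\in\HH(P):N(h)\in\mathcal{N}\}$ for some complex $\mathcal{N}$.
\end{enumerate}
In this case all forcing between non-Abelian literals has the form $(p,1)\fo(q,0)$.
\end{theorem}

\begin{proof}
$(2)\Rightarrow(1)$ is obvious.

$(1)\Rightarrow(3)$. Suppose that a set $K_{h}$ from the previous proof contains $(q,0)$. By the minimality of the obstruction, some $a\in A$ satisfies $(q,1)$ and the other literals of $K_{h}$. Then $s(e_{q},a)\equiv_{q}s(a,a)=1$, while $s(e_{q},a)\equiv_{p}s(1,a)=a$ at the other points $p$ of $K_{h}$. So $s(e_{q},a)$ satisfies all of $K_{h}$, a contradiction. Hence only literals $(p,1)$ occur, and we take for $\mathcal{N}$ the antichains that do not include the set of points of any $K_{h}$.

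$(3)\Rightarrow(2)$. Condition (A1) is clear. For a class $W$ put $f_{W}(a,b):=\langle\varphi\rangle$, where $\varphi=\partial a$ outside $W$, and on $W$ we take $\partial b$ if $W$ is Abelian and $\partial a\cdot\partial b$ if it is not. As $N(f_{W}(a,b))\subset N(a)$, Lemma~\ref{convex}.1 gives $f_{W}(a,b)\in\seg{a}{b}$.

Let $a,b$ witness $l\fo l'$ at points $p\nsim q$, and let $W$ be the class of $q$. Then $f_{W}(a,b)$ satisfies $l$, and hence $l'$. This is possible only if $q$ is non-Abelian and $l'=(q,0)$. The same argument for $\bar{l'}\fo\bar{l}$ shows that $p$ is non-Abelian and $l=(p,1)$. This proves the last assertion, and shows that $A$ is acyclic. Finally, put $s(b,a):=\langle\psi\rangle$, where $\psi=\partial a+\partial b$ at the Abelian points and $\psi=\partial a\cdot(1+\partial b)$ at the others. This is an admissible operation and a subtractive term of $\Ah$.
\end{proof}

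For an acyclic $A$, let $\lambda(A)$ be the largest $m$ for which there is a path $l_{1}\fo\cdots\fo l_{m}$ of non-Abelian literals. We put $\lambda(A):=1$ if all points are Abelian.

\begin{theorem}\label{degree}
Let $A\subset\HH(P)$ be acyclic and $n\geq2$.
\begin{enumerate}
\item If a realization of $(P,A)$ belongs to an $n$-permutable variety, then $\lambda(A)<n$.
\item If $\lambda(A)<n$, then every realization of $(P,A)$ is congruence $n$-permutable.
\item If $\lambda(A)<n$, then the Fregean variety $\mathcal{V}(\Ah)$ is $n$-permutable.
\end{enumerate}
Thus $\lambda(A)+1$ is the least degree of permutability of a variety containing a realization of $(P,A)$.
\end{theorem}

\begin{proof}
(1) follows from Lemma~\ref{tau}.

(2) Let $S,T$ be closed, $Z:=S\cap T$, and let $a,b\in A$ with $a\equiv_{Z}b$. We need a sequence $a=c_{0}\equiv_{S}c_{1}\equiv_{T}c_{2}\equiv_{S}\cdots c_{n}=b$ in $A$. Suppose that there is none. Linear functionals on two subspaces that agree on their intersection have a common extension. So there is a linear $\varphi$ equal to $\partial a$ on $S$ and to $\partial b$ on $T$. Consider the path $0,\ldots,n$ whose edges carry $S,T,S,\ldots$, with $h_{0}:=a$, $h_{1}:=\langle\varphi\rangle$ and $h_{i}:=b$ for $i\geq2$. Then $(P,Z,\ldots,Z,P)$ is an obstruction. Choose $\Gamma$ minimal among the obstructions $(\Gamma_{0},Z,\ldots,Z,\Gamma_{n})$ with $Z\subset\Gamma_{0}\cap\Gamma_{n}$.

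The constant sequences $b$ and $a$ show that $\Gamma_{0}\neq Z\neq\Gamma_{n}$. Take minimal points $p$ of $\Gamma_{0}\setminus Z$ and $q$ of $\Gamma_{n}\setminus Z$. They are minimal in $\Gamma_{0}$ and $\Gamma_{n}$, and deleting either of them yields a solution. Hence $a$ satisfies a literal $l$ at $p$, and $b$ satisfies a literal $k$ at $q$. Every minimal obstruction below $\Gamma$ retains $p$ at the vertex $0$, so $p$ is non-Abelian by Lemma~\ref{obstruction}.

Delete both points and apply Lemma~\ref{path} to $l$ and $\bar{k}$. The points of the resulting literals $k_{1},\ldots,k_{n}$ lie outside $Z$, since all members of each $C_{i}$ agree on $Z$. So they lie alternately in $S\setminus T$ and $T\setminus S$. Consequently, $k_{1}\fo\cdots\fo k_{n}$, and these literals are non-Abelian by (A2). This contradicts $\lambda(A)<n$.

(3) Let $\mathbf{B}$ be a finitely generated free algebra of $\mathcal{V}(\Ah)$. It is finite and strongly Fregean, so it has its own frame and forcing relation. By (2) and Theorem~\ref{known}.4, it suffices to show that $\lambda(B)\leq\lambda(A)$. By Theorem~\ref{known}.3 the variety is $m$-permutable for some $m$, and we define $\tau$ in both algebras from the same terms.

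The algebra $\mathbf{B}$ is a finite subdirect power of $\Ah$. A non-Abelian $\mu\in\Cm(\mathbf{B})$ is meet prime, so it contains the kernel of a projection $\pi$. Fix such a $\pi$ for each $\mu$. Then $\mu$ is the preimage of some non-Abelian $\equiv_{p}$. For $l=(\mu,i)$ put $l^{\circ}:=(p,i)$. We have $b\models l$ iff $\pi(b)\models l^{\circ}$, and so $\tau(l)=\tau(l^{\circ})$.

Let $a,b$ witness $l\fo k$ in $\mathbf{B}$, with $l,k$ non-Abelian. Then $l^{\circ}\neq k^{\circ}$ by Lemma~\ref{tau}. Put $\Lambda:=\{j:l^{\circ}\fos j\}$. The element $t_{\Lambda}(a,b)$, computed in $\mathbf{B}$, lies in $\seg{a}{b}$ and satisfies $l$. Hence it satisfies $k$, which means that $k^{\circ}\in\Lambda$. So each forcing path in $\mathbf{B}$ gives one in $A$ that is at least as long.
\end{proof}

If $\lambda(A)=1$, the proof of Theorem~\ref{Horn} produces no sets $K_{h}$, and so $A=\HH(P)$. The case $n=2$ therefore contains the bijection of \cite[Theorem 33]{Slo21}. The last part of the next corollary gives a condition under which subtractivity is automatic.

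\begin{corollary}\label{varieties}
Let $\mathcal{V}$ be a locally finite Fregean variety and $n\geq2$.
\begin{enumerate}
\item $\mathcal{V}$ is $n$-permutable iff $\lambda(M(A))<n$ for all finite $\A\in\mathcal{V}$.
\item If $\mathcal{V}$ is subtractive, then it is $3$-permutable.
\item If $\{1\}$ is a subuniverse of every member of $\mathcal{V}$, and all two-element members of $\mathcal{V}$ are isomorphic, then $\mathcal{V}$ is subtractive.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) follows from Theorems~\ref{degree} and~\ref{known}.4, and (2) from (1) and Theorem~\ref{subtractive}.

(3) Let $\A$ be the free algebra of $\mathcal{V}$ on $x,y$. For a non-Abelian $p$, the classes of $1$ and $e_{p}$ form a two-element subalgebra of $\A/{\equiv_{p}}$. Hence $\tau(p,1)$ does not depend on $p$. If a set $K_{h}$ contained $(q,0)$, we would get $(p,1)\fos(q,1)$ for some $p\neq q$, contrary to Lemma~\ref{tau}. So $A$ is given by a complex. By Theorem~\ref{subtractive}, there is a congruence preserving operation $s$ on $A$ with $s(a,a)=1$ and $s(1,a)=a$. The element $s(x,y)$ is congruent to $1$ modulo $\Theta(x,y)$ and to $y$ modulo $\Theta(1,x)$. Thus any term representing it is subtractive.
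\end{proof}

We close with three examples. The first shows that Fregean varieties can be far from the classical ones.

\begin{example}\label{chain}
Let $n\geq2$, let $P=\{p_{0},\ldots,p_{n}\}$ be an antichain of non-Abelian points, and let $\mathcal{K}$ consist of the sets
\[
\{(p_{0},1),(p_{i},1),(p_{i+1},0)\},\qquad 1\leq i<n.
\]
This is a Horn system with $\rho(p_{i},1)=n+1-i$. So $A:=\HH(P,\mathcal{K})$ is acyclic and $\mathcal{V}(\Ah)$ is Fregean. For $n=2$ the algebra has seven elements. The sets $\emptyset$ and $e_{p_{0}}$ witness $(p_{1},1)\fo\cdots\fo(p_{n},1)$, so the variety is not $n$-permutable. It is not subtractive either, since $\emptyset\in A$ and $N(\emptyset)=P$, while $A\neq\HH(P)$.

This variety has EDPC. Indeed, by \cite[Theorem 1, Proposition 2]{Slo21}, the finite subdirect powers of $\Ah$ have only non-Abelian points and are congruence distributive. So the variety is congruence distributive, and by J\'{o}nsson's lemma its subdirectly irreducible members are the two-element algebras $\Ah/{\equiv_{p}}$. In each of them the equations
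\[
j_{p}\big(d_{\{p\}}(x,y),d_{\{p\}}(z,u)\big)=d_{\{p\}}(z,u),\qquad p\in P,
\]
say that $x=y$ implies $z=u$. Hence they define $(z,u)\in\Theta(x,y)$ throughout the variety.

Thus subtractivity cannot be omitted from Aglian\`{o}'s theorem \cite{Agl01}. Moreover, by Theorem~\ref{known}.3, there is no finite list of Fregean varieties such that every Fregean variety has a term reduct in one of them.
\end{example}

The second example shows why Theorem~\ref{main} uses segments rather than Horn systems alone.

\begin{example}\label{nonexample}
Let $P=\{p,p',q,r\}$ have singleton classes, with $q<r$ the only strict inequality and $r$ the only Abelian point. The sets $\{(p,1),(q,1)\}$ and $\{(p,1),(p',1),(q,0)\}$ form a Horn system $\mathcal{K}$, with $\rho$ equal to $3,2,1$ at $(p,1),(p',1),(q,1)$. No member of $\HH(P,\mathcal{K})$ satisfies all of $(p,1)$, $(p',1)$ and $(r,0)$. So $\emptyset$ and $e_{p'}$ witness $(p,1)\fo(r,1)$, and (A2) fails.
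\end{example}

A finite set carries only finitely many polynomial clones of algebras from congruence permutable Fregean varieties \cite{ISW09}. The last example shows that this depends on permutability.

\begin{example}\label{continuum}
Let $P$ consist of non-Abelian points $q_{0},q_{1},r_{0},r_{1}$, ordered by $q_{i}<r_{j}$ for all $i,j$. We read their subscripts modulo $2$. Let $A$ be the family of the five elementary sets. Put $a\rightarrow b:=1$ if $a\subset b$, and $a\rightarrow b:=b$ otherwise. This is a Hilbert algebra whose congruences are the relations $\equiv_{S}$.

For a prime $n$, let $R_{n}$ be the set of all tuples $(a_{i})_{i\in\mathbb{Z}_{2n}}$ over $A$ with $a_{i}\equiv_{r_{i}}a_{i+1}$ for all $i$, except the tuple $u_{n}:=(e_{q_{i}})_{i}$. The constants and $\rightarrow$ preserve $R_{n}$. Write the members of $R_{n}$ as the columns of a matrix with rows $x_{i}$. For each $k$, one column has $e_{r_{k}}$ at the places $k,k+1$ and $1$ elsewhere. Hence, for $i\neq i'$, we have $x_{i}\equiv_{r_{j}}x_{i'}$ iff $\{i,i'\}=\{k,k+1\}$ for some $k$ of the same parity as $j$. So the following $|R_{n}|$-ary operation is well defined:
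\[
f_{n}(x):=\begin{cases}e_{q_{i}}&\text{if }x\equiv_{q_{i}}x_{i}\text{ for some }i\in\mathbb{Z}_{2n},\\ 1&\text{otherwise.}\end{cases}
\]
It preserves every $\equiv_{S}$. It maps the rows $x_{i}$ to $u_{n}$, so it does not preserve $R_{n}$.

Suppose that $f_{n}$ does not preserve $R_{m}$. Then there are tuples $y_{j}$, $j\in\mathbb{Z}_{2m}$, with $y_{j}\equiv_{r_{j}}y_{j+1}$ and $y_{j}\equiv_{q_{j}}x_{i(j)}$, where $i(j)$ has the same parity as $j$. Thus $x_{i(j)}\equiv_{r_{j}}x_{i(j+1)}$, which gives $i(j+1)=i(j)+1$. Hence $n$ divides $m$.

For a set $X$ of primes, expand $(A,\rightarrow)$ by the constants and by the $f_{n}$ with $n\in X$. The polynomials of this algebra preserve $R_{m}$ iff $m\notin X$. It has the same congruences as the Hilbert algebra, and it generates a Fregean variety by Theorem~\ref{known}.5. We obtain $2^{\aleph_{0}}$ polynomially inequivalent five-element algebras from Fregean varieties, all realizing $(P,A)$.
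\end{example}

\begin{thebibliography}{99}

\bibitem{Agl01} P. Aglian\`{o}, \emph{Fregean subtractive varieties with definable congruences}, J. Austral. Math. Soc. 71 (2001), 353--366.

\bibitem{APT79} B. Aspvall, M. F. Plass, R. E. Tarjan, \emph{A linear-time algorithm for testing the truth of certain quantified Boolean formulas}, Inform. Process. Lett. 8 (1979), 121--123.

\bibitem{BarRaf97} G. D. Barbour, J. G. Raftery, \emph{On the degrees of permutability of subregular varieties}, Czechoslovak Math. J. 47 (1997), 317--325.

\bibitem{BarKap24} L. Barto, M. Kapytka, \emph{Multisorted Boolean clones determined by binary relations up to minion homomorphisms}, arXiv:2407.16513.

\bibitem{CelCab05} S. A. Celani, L. M. Cabrer, \emph{Duality for finite Hilbert algebras}, Discrete Math. 305 (2005), 74--99.

\bibitem{CzePig04} J. Czelakowski, D. Pigozzi, \emph{Fregean logics}, Ann. Pure Appl. Logic 127 (2004), 17--76.

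\bibitem{DavZhu25} V. David, D. Zhuk, \emph{On the lattice of multi-sorted relational clones on a two-element set}, arXiv:2505.06033.

\bibitem{FedVar98} T. Feder, M. Y. Vardi, \emph{The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory}, SIAM J. Comput. 28 (1998), 57--104.

\bibitem{FreMcK87} R. Freese, R. McKenzie, \emph{Commutator Theory for Congruence Modular Varieties}, London Math. Soc. Lecture Note Ser. 125, Cambridge University Press, 1987.

\bibitem{Hag73} J. Hagemann, \emph{On regular and weakly regular congruences}, Preprint 75, TH Darmstadt, 1973.

\bibitem{HagMit73} J. Hagemann, A. Mitschke, \emph{On $n$-permutable congruences}, Algebra Universalis 3 (1973), 8--12.

\bibitem{IdzSlo01} P. M. Idziak, K. S\l omczy\'{n}ska, \emph{Polynomially rich algebras}, J. Pure Appl. Algebra 156 (2001), 33--68.

\bibitem{ISW09} P. M. Idziak, K. S\l omczy\'{n}ska, A. Wro\'{n}ski, \emph{Fregean varieties}, Internat. J. Algebra Comput. 19 (2009), 595--645.

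\bibitem{KowSlo26} T. Kowalski, K. S\l omczy\'{n}ska, \emph{A generic construction of free algebras in varieties of Hilbert algebras and Brouwerian semilattices}, arXiv:2607.18852.

\bibitem{Lew78} H. R. Lewis, \emph{Renaming a set of clauses as a Horn set}, J. ACM 25 (1978), 134--135.

\bibitem{Pig91} D. Pigozzi, \emph{Fregean algebraic logic}, in: Algebraic Logic (Budapest, 1988), Colloq. Math. Soc. J\'{a}nos Bolyai 54, North-Holland, 1991, 473--502.

\bibitem{Pix72} A. F. Pixley, \emph{Completeness in arithmetical algebras}, Algebra Universalis 2 (1972), 179--196.

\bibitem{Slo21} K. S\l omczy\'{n}ska, \emph{The structure of completely meet irreducible congruences in strongly Fregean algebras}, arXiv:2110.08040.

\end{thebibliography}

\end{document}
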